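\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Period growth of the Gupta-Sidki $3$-group]{The period growth of the Gupta-Sidki $3$-group and related GGS-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic groups; period growth; Gupta-Sidki group; automorphisms of trees; GGS-groups.}

\begin{abstract}
We determine the period growth of the Gupta-Sidki $3$-group: the largest order of an element of word length at most $n$ lies between two positive constant multiples of $n^{\log_2 3}$. More generally, if $G$ is a periodic GGS-group over the $p$-adic tree, we prove that its period growth is at most $n^{\log_2 p}$, and that this is the exact growth type whenever the defining vector satisfies $e_k=-e_{p-k}\neq 0$ for some $k$.
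\end{abstract}

\maketitle

\section{Introduction}

The simplest known finitely generated infinite periodic groups act on rooted trees. The two classical examples are the $2$-group of Grigorchuk \cite{gri} and the $3$-group of Gupta and Sidki \cite{GS}. Neither has finite exponent, and so one would like to know how fast the orders of their elements can grow.

If $G$ is a periodic group with a fixed finite generating set, its \emph{period growth function} is
\[
\pi_G(n)=\max\{\,o(g)\mid g\in G \text{ has word length at most } n\,\}.
\]
This function was introduced by Grigorchuk, who obtained a polynomial upper bound for his group \cite{gri2}. Bartholdi and \v{S}uni\'k \cite{BS} lowered that bound to $n^{3/2}$ and gave polynomial estimates for a family of generalizations; see also the survey \cite{BGS}. More recently, Bradford \cite{bra} related period growth to lawlessness, and Petschick \cite{pet} constructed infinite residually finite groups of extremely slow period growth. For the Gupta-Sidki $3$-group, it is recorded in \cite{pet} that the usual proof of periodicity gives an upper bound of degree $1/\log_3(4/3)\approx 3.82$. As far as we know, the true degree has remained unknown. In this paper we determine the period growth of this group up to a constant factor.

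We work with the Grigorchuk-Gupta-Sidki groups, or GGS-groups. Such a group $G=\langle a,b\rangle$ acts on the $p$-adic tree, for an odd prime $p$, and is given by a non-zero vector $\mathbf{e}=(e_1,\dots,e_{p-1})\in\F_p^{p-1}$. By a theorem of Vovkivsky \cite{vov}, it is periodic precisely when $e_1+\dots+e_{p-1}=0$, and in that case it is a $p$-group. The Gupta-Sidki $3$-group corresponds to $p=3$ and $\mathbf{e}=(1,-1)$. For $g\in G$, let $|g|$ be the least $n$ for which
\[
g=a^{i_0}b^{x_1}a^{i_1}\cdots b^{x_n}a^{i_n}
\]
with integer exponents. The word length of $g$ with respect to $\{a,b\}$ lies between $|g|$ and $p(|g|+1)$. Let $\lambda_G(m)$ be the least value of $|g|$ among the elements of order at least $p^m$.

We prove the following two theorems.

\begin{thmA}
Let $G$ be a periodic GGS-group over the $p$-adic tree such that $e_k=-e_{p-k}\neq 0$ for some $k$. Then $\lambda_G(m)/2^m$ converges to a positive real number, and
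\[
\pi_G(n)\asymp n^{\log_2 p}.
\]
In particular, the Gupta-Sidki $3$-group has period growth $n^{\log_2 3}=n^{1.5849\ldots}$.
\end{thmA}

\begin{thmB}
Let $G$ be any periodic GGS-group over the $p$-adic tree. Then $o(g)\leq p^2\,|g|^{\log_2 p}$ for every $g\in G\smallsetminus\langle a\rangle$.
\end{thmB}

For every odd prime, Theorem A covers the generalized Gupta-Sidki group, whose vector is $(1,2,\dots,p-1)$. It does not cover the vectors $(1,-1,0,\dots,0)$ with $p\geq 5$, which also appear in \cite{GS}. We do not know whether the exponent in Theorem B is sharp for them.

Theorem B comes from a careful count in the periodicity argument of \cite{GS}, and the main work is the lower bound in Theorem A. Given an element $h$, we cut it into $2^m$ factors and place them along a cycle of length $p^m$ in the tree. This multiplies the order by at least $p^m$. We show that, for suitable $h$, it can be done while multiplying the length by only $(1+o(1))2^m$, with an error that remains bounded under iteration.

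Some of our tools have precedents. Bartholdi and Erschler \cite{BE} used a substitution to produce short elements of the Grigorchuk group with many non-trivial sections. The double commutator in Lemma \ref{single} is a standard device for branch groups \cite{gri3}, and Bradford \cite{bra2} used commutators level by level to bound lengths in their quotients. Lemma \ref{subsequence} is a quantitative version of the idea, due to Ferenczi \cite{fer}, that systems which are locally of rank one are loosely Bernoulli.

\vspace{10pt}

\noindent
\textit{Notation.\/}
Automorphisms act on the left, $[g,h]=ghg^{-1}h^{-1}$, and $o(g)$ is the order of $g$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants. All implied constants depend only on $G$ and on choices that are made once and for all.

\section{Definitions and Preliminaries}

The vertices of the $p$-adic tree $\TT$ are the finite strings over $\F_p$. The \emph{section} of $g\in\Aut\TT$ at a vertex $v$ is the automorphism $g|_v$ defined by $g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{h(v)}\,h|_v$. We denote by $v*g$ the automorphism that has section $g$ at $v$ and fixes all vertices not beginning with $v$.

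The \emph{GGS-group} with defining vector $\mathbf{e}$ is generated by the automorphisms $a$ and $b$ of order $p$ given by
\[
a(iw)=(i+1)w,\qquad b(0w)=0\,b(w),\qquad b(iw)=i\,a^{e_i}(w)\quad (i\neq 0).
\]
All sections of elements of $G$ lie in $G$, and the stabilizer of the first level is $\st_G(1)=\langle b\rangle G'$. The conjugates $b_i=a^iba^{-i}$ satisfy $b_i|_k=b|_{k-i}$.

We need one structural result from the literature.

\begin{pro}\cite[Lemma 3.4]{FZ}
\label{branch}
Let $G$ be a GGS-group with $e_k\neq e_{p-k}$ for some $k$. Then $\st_G(1)'$ is the direct product of the subgroups $i*G'$, for $i\in\F_p$.
\end{pro}

By induction, for these groups we have $v*G'\leq G'$ for every vertex $v$.

Our construction takes place on the following two sets of vertices of the second level:
\[
U=\{\,i0\mid i\in\F_p\,\}\qquad\text{and}\qquad V=\{00,10\}.
\]
We write $U^n$ and $V^n$ for the sets of concatenations of $n$ of their elements. We say that $g\in G$ \emph{lifts} a family $(g_v)_{v\in V^n}$ if $g$ fixes $U^n$ pointwise, has section $g_v$ at every $v\in V^n$, and has trivial section at the other vertices of $U^n$. A product of lifts is a lift of the componentwise product. Also, if $g$ lifts $(g_v)_{v\in V^n}$ and each $g_v$ lifts $(g_{vv'})_{v'\in V^{n'}}$, then $g$ lifts $(g_{vv'})_{vv'\in V^{n+n'}}$.

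An \emph{$n$-odometer} is an element of $G$ that permutes $U^n$ in a single cycle and has trivial section at every vertex of $U^n$. Thus $1$ is a $0$-odometer and $a$ is a $1$-odometer.

\begin{lem}
\label{odometer}
Let $G$ be a periodic GGS-group, let $\alpha$ be an $n$-odometer with cycle $(u_1,\dots,u_{p^n})$, and suppose that $f\in G$ fixes $U^n$ pointwise.
\begin{enumerate}[\rm(i)]
\item
We have $o(\alpha f)\geq p^n\, o\big(f|_{u_{p^n}}\cdots f|_{u_2}f|_{u_1}\big)$.
\item
If one of the sections $f|_{u_i}$ is an $n'$-odometer and the rest are trivial, then $\alpha f$ is an $(n+n')$-odometer.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\alpha f$ takes $u_i$ to $u_{i+1}$, with section $f|_{u_i}$. Hence $p^n$ divides its order, and $(\alpha f)^{p^n}$ fixes $u_1$ with section $f|_{u_{p^n}}\cdots f|_{u_1}$. Both assertions follow.
\end{proof}

\section{Orders of elements in periodic GGS-groups}

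In this section $G$ is an arbitrary periodic GGS-group. We begin by seeing how order and length change when we pass to sections.

\begin{lem}
\label{descent}
Let $g\in G$.
\begin{enumerate}[\rm(i)]
\item
If $g\in\st_G(1)$ and $o(g)>p$, then there exists $g'\in G$ with $o(g')=o(g)$ and $|g'|\leq |g|/2$.
\item
If $g\notin\st_G(1)$, then there exists $g'\in\st_G(1)$ with $o(g')=o(g)/p$ and $|g'|\leq|g|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=|g|$ and write $g=ha^r$, where $h=b_{i_1}^{x_1}\cdots b_{i_n}^{x_n}$. The length of $h|_k$ is at most the number of indices $i_t$ that are equal to $k$.

(i) We may assume that $g$ has minimal length in its conjugacy class. We have $g=h$, and $n\geq 2$ because $o(g)>p$. By minimality, $i_t\neq i_{t+1}$ for all $t<n$, and $i_n\neq i_1$. So no value is taken by more than $n/2$ of the indices. Since $G$ is a $p$-group, some section $g|_k$ has the same order as $g$, and we choose it as $g'$.

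(ii) Each section of $g^p$ at the first level is a product of all the $h|_k$, and these $p$ products differ by cyclic permutations of the factors. If $g'$ is one of them, then $o(g)=p\,o(g')$ and $|g'|\leq n$. Modulo $\st_G(1)$, the element $g'$ is the power of $a$ with exponent $(x_1+\dots+x_n)(e_1+\dots+e_{p-1})=0$.
\end{proof}

The next result contains Theorem B. We set $\lambda_G(m)=\infty$ if there is no element of order at least $p^m$.

\begin{thm}
\label{upper}
Let $G$ be a periodic GGS-group. Then $\lambda_G(m+1)\geq 2\lambda_G(m)$ for all $m\geq 2$. As a consequence, $o(g)\leq p^2|g|^{\log_2p}$ for every $g\notin\langle a\rangle$.
\end{thm}

\begin{proof}
Let $g$ be a shortest element of order at least $p^{m+1}$. Then $|g|>0$, and so $g\notin\st_G(1)$ by Lemma \ref{descent}(i). If we apply first part (ii) and then part (i) of that lemma, we get an element of order at least $p^m$ and length at most $|g|/2$. This proves the first assertion. Since $\lambda_G(2)\geq 1$, an element of order $p^m$ with $m\geq 2$ has length at least $2^{m-2}$, which gives the second.
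\end{proof}

The constant $p^2$ cannot be lowered, since $ab$ has order $p^2$ in every periodic GGS-group \cite[Section 3]{GU}.

\section{Short elements with prescribed sections}

For the rest of the paper, $G$ is a periodic GGS-group with $e_k=-e_{p-k}\neq0$ for some $k$. Let us relabel $\TT$ by dividing all entries of all vertices by $k$. Then $a^k$ and $b^{k/e_k}$ become the standard generators of the GGS-group with vector $(e_{ki}/e_k)_i$, and the length $|\cdot|$ does not change. We may therefore assume that
\begin{equation}
\label{normalization}
b|_0=b,\qquad b|_1=a,\qquad b|_{-1}=a^{-1}.
\end{equation}
Proposition \ref{branch} applies to $G$, because $p$ is odd.

We describe elements of $G$ by words in twelve \emph{symbols}. These are the eight \emph{letters} $L_{x,y}$ and $L_{x,y}^{-1}$, with $x,y\in\{1,-1\}$, and the four \emph{slots} $Z_i$, with $i\in\Z/4\Z$. Words are elements of the free monoid on the symbols, so no cancellation takes place. A word is \emph{positive} if it only involves the $L_{x,y}$, $Z_0$ and $Z_2$. A \emph{value} of a word is any element of $G$ obtained by replacing $L_{x,y}^{\pm1}$ with $(b^xa^y)^{\pm1}$ and each occurrence of a slot, independently, with an element of
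\[
S=\{1,a,a^{-1},b,b^{-1}\}.
\]
A word $w$ without slots has a single value, which we denote by $\overline{w}$.

We define two substitutions $\sigma$ and $\rho$ on words without slots by
\[
\sigma(L_{x,y})=L_{x,1}L_{z,-1}L_{-x,1}L_{-z,-1},
\qquad
\rho(L_{x,y})=L_{z,-y}^{-1},
\qquad\text{where } z=-xy,
\]
and by requiring that they commute with formal inversion. We extend $\rho$ to all words by $\rho(Z_i)=Z_{i+1}$. Since $\rho^2(L_{x,y})=L_{-x,y}$, the map $\rho$ has order $4$ and $\rho^2$ preserves positivity. Finally, the \emph{type} $t(v)\in\Z/4\Z$ of a vertex $v\in V^n$ is defined by
\[
t(\emptyset)=0,\qquad t(v00)=-t(v),\qquad t(v10)=1-t(v).
\]

\begin{lem}
\label{sigma}
Let $w$ be a word without slots. Then $\rho\sigma(w)=\sigma\rho^{-1}(w)$, and for every $n\geq 0$ the element $\overline{\sigma^n(w)}$ lifts the family $\big(\overline{\rho^{t(v)}(w)}\big)_{v\in V^n}$.
\end{lem}

\begin{proof}
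Put $z=-xy$. We have $\rho^{-1}(L_{x,y})=\rho(L_{-x,y})=L_{-z,-y}^{-1}$ and
\[
\rho\sigma(L_{x,y})=\big(L_{-z,1}L_{x,-1}L_{z,1}L_{-x,-1}\big)^{-1}=\sigma(L_{-z,-y})^{-1},
\]
which proves the first assertion.

The value of $\sigma(L_{x,y})$ is $g=[b^x,b_1^z]$. If $i\neq 0,1$, then $g|_i$ is a commutator of powers of $a$, and so it is trivial. By (\ref{normalization}),
\[
g|_0=b^xa^{-z}b^{-x}a^{z}\qquad\text{and}\qquad g|_1=a^xb^za^{-x}b^{-z}.
\]
These two elements lie in $\st_G(1)$, and a second application of (\ref{normalization}) gives
\[
g|_{00}=b^xa^{-xz}=\overline{L_{x,y}}\qquad\text{and}\qquad g|_{10}=a^{-xz}b^{-z}=\overline{\rho(L_{x,y})}.
\]
Taking inverses and products, we obtain the case $n=1$. If the result holds for $n$, then $\overline{\sigma^{n+1}(w)}$ lifts the family of the values of the words $\rho^{t(v)}\sigma(w)=\sigma\rho^{-t(v)}(w)$, with $v\in V^n$. We conclude by applying the case $n=1$ to each of these.
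\end{proof}

So at a cost of $4^n$ per letter we reach $2^n$ vertices, but the sections depend only on the type. Our next goal is to prescribe the $2^n$ sections independently, at a comparable cost. We first treat a single vertex.

\begin{lem}
\label{single}
There is a constant $c$ with the following property. For all $n\geq 1$, $v\in V^n$ and $s\in S$, the family with entry $s$ at $v$ and trivial entries elsewhere has a lift $f_{v,s}$ which is a product of at most $c$ conjugates of $a^{\pm1}$.
\end{lem}

\begin{proof}
The elements $g|_0$ in the previous proof lie in $G'$, and their sections $b^xa^y$ at $0$ generate $G$. Conjugating by powers of $a$, we see that the homomorphism $g\mapsto g|_i$ maps $G'$ onto $G$ for every $i\in\F_p$.

If $g,h\in G'$, then $[g,i*h]=i*[g|_i,h]$, and hence $i*\gamma_3(G)\leq G''$. As $\st_G(1)/G'$ is cyclic, we also have $i*G'\leq\st_G(1)'=[\st_G(1),G']\leq\gamma_3(G)$. Thus
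\begin{equation}
\label{second derived}
u*G'\leq G''\quad\text{for every vertex $u$ of the second level.}
\end{equation}

For each $s\in S$, fix $d_s\in G'$ with $d_s|_0=s$. Write $v=v'0$ and put $f_{v,s}=v'*d_s$. This element lifts the given family. For $n=1$ there are finitely many such elements, all of them in $G'$, which is contained in the normal closure of $a$.

If $n\geq 2$, write $v'=v''u$ with $u$ in the second level, so that $v''\neq\emptyset$. There are finitely many elements $u*d_s$, and by (\ref{second derived}) each is a product of commutators $[g,h]$ with $g,h\in G'$. Since $a$ moves $v''$, we have
\[
v''*[g,h]=\big[\,[a,v''*g^{-1}],\,v''*h\,\big],
\]
which is a product of four conjugates of $a^{\pm1}$. As $f_{v,s}=v''*(u*d_s)$, the result follows.
\end{proof}

\begin{lem}
\label{word Y}
There exist an even integer $j\geq 2$ and a positive word $Y$, with at least one letter and fewer than $4^j-1$ slots, such that for every $i$ the values of $\rho^i(Y)$ include the identity, a $j$-odometer, and a lift of every family in $S^{V^j}$.
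\end{lem}

\begin{proof}
Let $j\geq 2$ be even. Write down $a$, followed by all the $f_{v,s}$ with $s\in S$, $v\in V^n$ and $1\leq n\leq j$, in increasing order of $n$. If we factorize each $f_{v,s}$ according to Lemma \ref{single}, we get a sequence $c_1,\dots,c_k$ of conjugates of $a^{\pm1}$, with $k\leq 1+5c\,2^{j+1}$. The products of its subsequences include a lift of every family in $S^{V^j}$. They also include $a f_{00,a}f_{(00)^2,a}\cdots f_{(00)^{j-1},a}$, which is a $j$-odometer by Lemma \ref{odometer}(ii).

Write $c_l=g_la^{\pm1}g_l^{-1}$. Since $G$ is periodic, it is generated as a semigroup by the four elements $b^xa^y$, and also by their inverses. So for every $i\in\{0,1,2,3\}$ and every $l$ there is a non-empty positive word $X_{i,l}$, without slots, such that $\rho^i(X_{i,l})$ has value $g_l$. Let $\nu$ be a common multiple of the orders of the values of all the words $\rho^{i'}(X_{i,l})$, and put
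\[
Y=\prod_{i=0}^{3}\ \prod_{l=1}^{k}X_{i,l}\,Z_0\,X_{i,l}^{\,\nu-1}.
\]
In $\rho^i(Y)$, each of the $4k$ factors can take the value $1$, and the factor with indices $(i,l)$ can also take the value $c_l$. Thus $\rho^i(Y)$ has all the required values. Finally, $4k<4^j-1$ if $j$ is large enough.
\end{proof}

We fix such $j$ and $Y$, and put $q=4^j$. We define a substitution $\tau$ on all words by
\[
\tau(L)=\sigma^j(L)\ \text{ for every letter $L$},\qquad \tau(Z_i)=\rho^i(Z_0Y).
\]
It preserves positivity, and it commutes with $\rho$ because $j$ is even.

Suppose that $Z_0Y$ has $n_1$ letters and $n_2$ slots, so that $n_1>0$ and $n_2<q$. We give weight $1$ to every letter and weight $n_1/(q-n_2)$ to every slot, and we denote by $\|w\|$ the total weight of a word $w$. This choice ensures that
\begin{equation}
\label{weight}
\|\tau(w)\|=q\,\|w\|.
\end{equation}
The weight of a word is comparable to its number of symbols, and so every value $g$ of $w$ satisfies $|g|=O(\|w\|)$.

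\begin{pro}
\label{lifting}
Let $m\geq 0$.
\begin{enumerate}[\rm(i)]
\item
Let $w$ be a word and, for each $v\in V^{jm}$, let $g_v$ be a value of $\rho^{t(v)}(w)$. Then some value of $\tau^m(w)$ lifts the family $(g_v)$.
\item
Some value of $\tau^m(Z_0)$ is a $jm$-odometer.
\end{enumerate}
\end{pro}

\begin{proof}
Both parts are clear for $m=0$.

(i) For $m=1$ it suffices to consider a single symbol, and then we use Lemma \ref{sigma} for a letter and Lemma \ref{word Y} for a slot. Now suppose that the result holds for $m$, and consider a family indexed by the vertices $vv'$, with $v\in V^{jm}$ and $v'\in V^j$. As $j$ is even, $t(vv')=t(v)+t(v')$. By the case $m=1$, the word $\tau\rho^{t(v)}(w)=\rho^{t(v)}\tau(w)$ has a value lifting $(g_{vv'})_{v'\in V^j}$. It remains to apply the induction hypothesis to $\tau(w)$ and these values.

(ii) We have $\tau^{m+1}(Z_0)=\tau^m(Z_0)\tau^m(Y)$. By (i) and Lemma \ref{word Y}, some value of $\tau^m(Y)$ lifts a family whose only non-trivial entry is a $j$-odometer. The result follows by induction from Lemma \ref{odometer}(ii).
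\end{proof}

\section{Short elements of large order}

Proposition \ref{lifting} allows us to spread a long word over many vertices. If we did this using slots alone, we would lose a constant factor each time. To avoid the loss, we show that the parts of the word can be taken to be almost equal, so that they fit into one word with very few slots.

Let $\LL$ be the set of all subwords of the words $\tau^r(X)$, where $r\geq 0$ and $X$ is a positive symbol. Here a \emph{subword} consists of consecutive symbols, whereas a \emph{subsequence} need not, and the \emph{length} of a word is its number of symbols.

\begin{lem}
\label{subsequence}
Any two words in $\LL$ of the same length $\ell\geq 2$ have a common subsequence without slots of length at least $\big(1-O((\log\ell)^{-1/2})\big)\ell$.
\end{lem}

\begin{proof}
For $n\geq 1$, let $r$ be minimal with $q^r\geq n$, and let $B_n$ be the prefix of length $n$ of $\tau^r(L_{1,1})$. It has no slots. If $X$ is a positive symbol, then $\tau(X)$ contains a letter, and so $\tau^2(X)$ contains $L_{1,1}$. Hence $B_n$ occurs in each of the words $\tau^{r+2}(X)$, and these have length $O(n)$ by (\ref{weight}). It follows that there is an integer $K\geq1$, independent of $n$, such that $B_n$ occurs in every word of $\LL$ of length $Kn$.

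For $0<\eta\leq 1$, call the pair $(n,\eta)$ \emph{good} if any two words in $\LL$ of the same length $\ell\geq n$ have a common subsequence without slots of length at least $(1-\eta)\ell$. The pair $(1,1)$ is good. Put $\kappa=1/(160K^2)$. We claim that if $(n,\eta)$ is good, then so is
\begin{equation}
\label{good}
\big(\lceil 640K^3n/\eta^2\rceil,\ \eta-\kappa\eta^2\big).
\end{equation}

Let $A,A'\in\LL$ have length $\ell\geq 640K^3n/\eta^2$. Among the positions $1,\dots,\ell$ we can choose at least $\ell/(8Kn)$ disjoint intervals of length $4Kn$. In the first quarter of each interval, select one occurrence of $B_n$ in $A$ and one in $A'$. The difference of their starting positions lies in $(-Kn,Kn)$, and this range is covered by at most $5K/\eta$ intervals of length $\eta n/2$. So we can keep
\[
k\geq \frac{\eta\ell}{40K^2n}
\]
of the selected pairs in such a way that their differences are within $\eta n/2$ of one another. We match these $k$ occurrences in $A$ with the corresponding ones in $A'$.

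This leaves $k+1$ gaps in each word. Corresponding inner gaps have length at least $n$, and their lengths differ by at most $\eta n/2$. We truncate the longer one and use that $(n,\eta)$ is good. In this way, an inner gap of length $d$ in $A$ provides at least $(1-\eta)d-\eta n/2$ more matched letters. Corresponding outer gaps differ in length by less than $Kn$. Thus an outer gap of length $d$ provides at least $(1-\eta)d-2Kn$ letters, a bound which is trivial if one of the two gaps is shorter than $n$. The total number of matched letters is at least
\[
kn+(1-\eta)(\ell-kn)-\frac{k\eta n}{2}-4Kn
\geq(1-\eta+2\kappa\eta^2)\ell-4Kn
\geq(1-\eta+\kappa\eta^2)\ell,
\]
and the claim is proved.

Starting from $(1,1)$ and iterating (\ref{good}), we get good pairs $(n_i,\eta_i)$ with $\kappa\leq \eta_{i+1}^{-1}-\eta_i^{-1}\leq 2\kappa$. Therefore $\eta_i\asymp 1/i$ and $\log n_i=O(i^2)$. The lemma follows by taking the largest $i$ with $n_i\leq\ell$.
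\end{proof}

We say that a word $A$ \emph{fits} a word $P$ if every value of $\rho^i(A)$ is a value of $\rho^{i'}(P)$ whenever $i\equiv i'\pmod 2$. This relation is compatible with concatenation. Every value of a symbol is a product of two elements of $S$, so any word of length at most $d$ fits $Z_0^{2d}$.

\begin{lem}
\label{template}
For every sufficiently large $r$ there are an integer $\ell=O(q^r)$ and a positive word $P_r$ with $O(r^{-1/6}\ell)$ slots such that the following holds. For each positive symbol $X$, the word $\tau^r(X)$ can be cut into pieces of length between $\ell$ and $2\ell$, each of which fits $P_r$ and has at least as many letters as $P_r$.
\end{lem}

\begin{proof}
The six words $\tau^r(X)$ have length $\asymp q^r$, and they are permuted by $\rho^2$. Put $R=\lfloor r^{1/6}\rfloor$, and let $\ell$ be the largest integer such that all of them have length at least $R\ell$. Each of them can be cut into pieces of length between $\ell$ and $\ell+\lceil\ell/R\rceil$. We cut words of equal length at the same places, so that the set of pieces is invariant under $\rho^2$. There are $k=O(R)$ pieces altogether. Let $A_1,\dots,A_k$ be their prefixes of length $\ell$.

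Since $\log\ell\asymp r$, Lemma \ref{subsequence} gives, for each $l$, a common subsequence of $A_1$ and $A_l$ without slots that omits at most $\eta\ell$ positions, where $\eta=O(r^{-1/2})$. The positions of $A_1$ that are never omitted form a word $D$ without slots. It is a subsequence of every $A_l$, and it omits at most $k\eta\ell$ positions of each. Fix an embedding of $D$ in each $A_l$.

Consider the gaps before, between and after the letters of $D$. Let the width of a gap be the largest number of symbols that any $A_l$ has in it. The sum of the widths is at most $k^2\eta\ell$. Increase the width of the last gap by $\lceil\ell/R\rceil$, and define $P_r$ by inserting $Z_0^{2d}$ in every gap of width $d$. The number of slots of $P_r$ is at most
\[
2k^2\eta\ell+2\lceil\ell/R\rceil=O(r^{-1/6}\ell).
\]
If $A$ is a piece, then it contains the letters of $P_r$ as a subsequence, and by construction every value of $\rho^i(A)$ is a value of $\rho^i(P_r)$. The same is true of the piece $\rho^2(A)$, and so $A$ fits $P_r$.
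\end{proof}

Since $\rho$ exchanges the letters $L_{x,y}$ with the letters $L_{x,y}^{-1}$, a positive word reappears as a positive word at only half of the vertices of $V^n$. For this reason we work with words of the form $w\rho(w)$, and we separate the two kinds of sections at the last level. This is done in the following proposition, which is the inductive step of our construction.

\begin{pro}
\label{step}
There are constants $C$ and $m_0\geq 2$ with the following property. Let $m\geq m_0$, let $w$ be a non-empty positive word, and let $h$ be a value of $\tau^m(w\rho(w))$. Put $m'=\lfloor 3m/2\rfloor$. Then there are a non-empty positive word $w'$ and a value $h'$ of $\tau^{m'}(w'\rho(w'))$ such that
\[
o(h')\geq p^{jm'+1}\,o(h)
\qquad\text{and}\qquad
\|\tau^{m'}(w')\|\leq(1+Cm^{-1/6})\,2^{jm'+1}\,\|\tau^m(w)\|.
\]
\end{pro}

\begin{proof}
Put $n=\|\tau^m(w)\|$, $N=2^{jm'}$ and $r=\lfloor m/8\rfloor$, and take $\ell$ and $P_r$ from Lemma \ref{template}. Since $N\leq q^{3m/4}$ and $q^m=O(n)$, we have
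\begin{equation}
\label{small ell}
\ell=O(q^{m/8})=O(m^{-1/6}n/N).
\end{equation}

The word $\tau^m(w)=\tau^r(\tau^{m-r}(w))$ is a concatenation of pieces as in Lemma \ref{template}. Let $Q$ be their number, so that $Q\ell=O(n)$, and put $d=\lfloor Q/(2N)\rfloor$. We split $\tau^m(w)$ into $2N$ consecutive parts, each made of $d$ or $d+1$ pieces. Every part fits the positive word
\[
P=P_r^{\,d}\,Z_0^{4\ell}.
\]
As $P_r$ has at most $n/Q$ letters, $P$ has at most $n/(2N)$ letters. By (\ref{small ell}), it has $O(m^{-1/6}n/N)$ slots. Now $h$ is a value of $\tau^m(w)\,\rho(\tau^m(w))$, and hence
\[
h=g_1\cdots g_{2N}\,k_1\cdots k_{2N},
\]
where each $g_l$ is a value of both $P$ and $\rho^2(P)$, and each $k_l$ is a value of both $\rho(P)$ and $\rho^3(P)$.

Let $\mu$ be a constant such that every family in $S^V$ has a lift which is a product of $\mu$ elements of $S$. Form $\widehat P$ from $P$ by replacing each letter $L$ with $\sigma(L)$ and each slot with $Z_0^\mu$. By Lemma \ref{sigma}, any pair formed by a value of $\rho^{-i}(P)$ at $00$ and a value of $\rho^{1-i}(P)$ at $10$ is lifted by a value of $\rho^i(\widehat P)$. Put $W=Z_0\widehat PZ_0$.

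We claim that, for every $i$ and every $1\leq l\leq N$, the word $\rho^i(W)\rho^{i+1}(W)$ has a value $f_l$ that fixes $U$ pointwise, satisfies
\begin{equation}
\label{sorted}
f_l|_{00}=g_{2l-1}g_{2l},\qquad f_l|_{(-1)0}=k_l,\qquad f_l|_{10}=k_{N+l},
\end{equation}
and has trivial section at the other vertices of $U$. Indeed, let $g$ be either $g_{2l-1}$ or $g_{2l}$. If $i'$ is even, then $\rho^{i'}(W)$ has a value lifting $(g,k_{N+l})$. If $i'$ is odd, then $\rho^{i'}(\widehat P)$ has a value $f$ lifting $(k_l,g)$. In this case $a^{-1}fa$ is a value of $\rho^{i'}(W)$ with section $k_l$ at $(-1)0$, section $g$ at $00$, and trivial sections elsewhere in $U$. One of $i$ and $i+1$ is even and the other is odd, so the claim follows.

Now put $w'=Z_0Z_0W$. Then $w'\rho(w')=Z_0w''$, where $w''=Z_0WZ_1Z_1\rho(W)$. By Proposition \ref{lifting}(ii), some value $\alpha$ of $\tau^{m'}(Z_0)$ is a $jm'$-odometer. Write down its cycle, and let $v_N,\dots,v_1$ be the vertices of $V^{jm'}$ in the order in which they appear. For each $l$, choose $f_l$ as in the claim, with $i=t(v_l)$. Then both $f_l$ and $af_l$ are values of $\rho^{t(v_l)}(w'')$. By Proposition \ref{lifting}(i), some value $\beta$ of $\tau^{m'}(w'')$ lifts the family with entries $af_1,f_2,\dots,f_N$ at $v_1,v_2,\dots,v_N$.

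The element $h'=\alpha\beta$ is a value of $\tau^{m'}(w'\rho(w'))$. Put $F=f_1\cdots f_N$. Applying Lemma \ref{odometer}(i) first to $\alpha$ and then to $a$, we get
\[
o(h')\geq p^{jm'}o(aF)\geq p^{jm'+1}\,o\big(F|_{(-1)0}\,F|_{10}\,F|_{00}\big).
\]
By (\ref{sorted}), the last product is $k_1\cdots k_{2N}\,g_1\cdots g_{2N}$, which is conjugate to $h$. This proves the first inequality.

For the second, observe that $w'$ has at most $2n/N$ letters and $O(m^{-1/6}n/N)$ slots. Since $q^{m'}=N^2$, it follows from (\ref{weight}) that
\[
\|\tau^{m'}(w')\|=N^2\|w'\|\leq\big(1+O(m^{-1/6})\big)\,2Nn.
\]
All implied constants are independent of $m$, $w$ and $h$, as required.
\end{proof}

We can now prove Theorem A.

\begin{thm}
Let $G$ be a periodic GGS-group over the $p$-adic tree such that $e_k=-e_{p-k}\neq 0$ for some $k$. Then $\lambda_G(m)/2^m$ converges to a positive real number, and $\pi_G(n)\asymp n^{\log_2p}$.
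\end{thm}

\begin{proof}
Start with $w_0=Z_0$ and any value $h_0$ of $\tau^{m_0}(w_0\rho(w_0))$, and apply Proposition \ref{step} repeatedly. We obtain integers $m_i=\lfloor 3m_{i-1}/2\rfloor$, positive words $w_i$, and values $h_i$ of $\tau^{m_i}(w_i\rho(w_i))$. If $M_i=\sum_{l=1}^{i}(jm_l+1)$, then $o(h_i)\geq p^{M_i}$ and
\[
\|\tau^{m_i}(w_i)\|\leq 2^{M_i}\,\|\tau^{m_0}(w_0)\|\prod_{l=0}^{\infty}\big(1+Cm_l^{-1/6}\big).
\]
The infinite product converges, because the $m_l$ grow geometrically. Since $\rho$ preserves weights, we deduce that $\lambda_G(M_i)\leq|h_i|=O(2^{M_i})$.

By Theorem \ref{upper}, the sequence $\lambda_G(m)/2^m$ is positive and non-decreasing for $m\geq 2$. We have just seen that it has a bounded subsequence, and so it converges to a positive real number.

In particular, there is a constant $C'$ such that, for every $m\geq 0$, some element of word length at most $C'2^m$ has order at least $p^m$. For $n\geq C'$, the choice $m=\lfloor\log_2(n/C')\rfloor$ gives $\pi_G(n)\geq p^{-1}(n/C')^{\log_2p}$. On the other hand, $\pi_G(n)\leq p^2n^{\log_2p}$ for all $n\geq1$ by Theorem \ref{upper}.
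\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
L. Bartholdi and A. Erschler, Growth of permutational extensions, \emph{Invent. Math.} \textbf{189} (2012), 431--455.

\bibitem{BGS}
L. Bartholdi, R. I. Grigorchuk and Z. \v{S}uni\'k, Branch groups, in \emph{Handbook of Algebra}, Vol. 3, North-Holland, 2003, 989--1112.

\bibitem{BS}
L. Bartholdi and Z. \v{S}uni\'k, On the word and period growth of some groups of tree automorphisms, \emph{Comm. Algebra} \textbf{29} (2001), 4923--4964.

\bibitem{bra2}
H. Bradford, Uniform diameter bounds in branch groups, preprint, 2017.

\bibitem{bra}
H. Bradford, Quantifying lawlessness in finitely generated groups, arXiv:2112.08875.

\bibitem{fer}
S. Ferenczi, Syst\`emes localement de rang un, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{20} (1984), 35--51.

\bibitem{FZ}
G. A. Fern\'andez-Alcober and A. Zugadi-Reizabal, GGS-groups: order of congruence quotients and Hausdorff dimension, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 1993--2017.

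\bibitem{gri}
R. I. Grigorchuk, On Burnside's problem on periodic groups, \emph{Funktsional. Anal. i Prilozhen.} \textbf{14} (1980), 53--54.

\bibitem{gri2}
R. I. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{48} (1984), 939--985.

\bibitem{gri3}
R. I. Grigorchuk, Just infinite branch groups, in \emph{New Horizons in pro-$p$ Groups}, Progr. Math. 184, Birkh\"auser, 2000, 121--179.

\bibitem{GU}
\c{S}. G\"ul and J. Uria-Albizuri, Grigorchuk-Gupta-Sidki groups as a source for Beauville surfaces, arXiv preprint, 2018.

\bibitem{GS}
N. Gupta and S. Sidki, On the Burnside problem for periodic groups, \emph{Math. Z.} \textbf{182} (1983), 385--388.

\bibitem{pet}
J. M. Petschick, Groups of small period growth, arXiv:2201.04525.

\bibitem{vov}
T. Vovkivsky, Infinite torsion groups arising as generalizations of the second Grigorchuk group, in \emph{Algebra (Moscow, 1998)}, de Gruyter, 2000, 357--377.

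\end{thebibliography}

\end{document}
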